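# Stable Vector Solitons with Arbitrarily Many Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a bulk saturable medium supports nonlinearly stable vector solitons made of any number $N$ of mutually incoherent modes. It suffices that each mode carry a power above a threshold independent of $N$. Alternatively, one strong beam of power $P$ binds of order $\sqrt{P/\ln P}$ further beams, however weak. These solitons minimize the Hamiltonian at fixed Gram matrix, occupy the $N$ lowest modes of their own waveguide, and carry no vortices. The set of minimizers is stable for all distances against all small finite-energy perturbations. For $N=2$ the minimizers are of dipole type.

---

A beam that writes its own waveguide can carry other beams along with it, which is one of the main attractions of spatial solitons [1]. When the guided beams are bright enough to reshape the guide, they merge with it into a *vector soliton*. Such objects have been observed in photorefractive crystals in one and two transverse dimensions [2]. The same structure, a set of orthogonal modes in a potential of their own making, occurs in mean-field theories of fermions and of mixed quantum states [3,4].

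García-Ripoll, Pérez-García, Ostrovskaya and Kivshar [5] found numerically that a nodeless beam and a dipole mode form a very robust soliton, while its vortex counterpart decays. Yang and Pelinovsky [6] used perturbation series, with numerically evaluated coefficients, to show that both are linearly stable near the cutoff. Their computations found the dipole linearly stable beyond that region. Solitons with more components were proposed in [7]. Simulations [8] showed that those with net angular momentum break up, while a three-component soliton with two crossed dipoles survives in part of its range. We know of no published proof of nonlinear stability for a multimode soliton of this model.

This Letter has two aims. The first is to prove existence and nonlinear stability for *every number of modes, in every dimension, under a condition whose constant does not depend on the number of modes*. The second is to describe the modal structure of these solitons, which explains the preference of the medium for dipoles over vortices.

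Higher modes are excited states, so they do not minimize the Hamiltonian at fixed powers. The overlaps between the components are conserved as well, however, and fixing them removes the obvious directions of descent. The difficulty is that a minimizing field might split into separate beams. Two beams attract through the nonlinearity, but keeping their modes orthogonal costs energy. The known comparison of these effects through exponential tails [3] needs a nonlinearity that is stronger than cubic at low intensity, and ours is cubic there. We instead *average over all relative positions of the two beams with an exponential weight*.

We begin with the model and the main theorem, and then dispose of the vortex-mode solitons. The stability proof follows. We end with the structure of the multimode solitons and with the dipole.

***The model.—*** The envelopes $\Psi=(\psi_1,\dots,\psi_N)^T$ of $N$ incoherently coupled beams obey [8]

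$$
i\partial_z\Psi+\Delta\Psi-\frac{\Psi}{1+I}=0,\qquad I=|\Psi|^2=\sum_k|\psi_k|^2,\qquad x\in\mathbb R^d. \tag{1}
$$

Bulk beams correspond to $d=2$. Solitons have components $\psi_k(x)e^{-i\beta_kz}$. For $N=d=2$, a rescaling that preserves the powers gives the stationary equations of [5], with $s=1-\beta_1$ and $\lambda=(1-\beta_2)/(1-\beta_1)$.

The nonlinearity is globally Lipschitz, so (1) is globally well posed in $H^1$ [9]. It conserves the Hamiltonian and the Gram matrix,

$$
H[\Psi]=\int|\nabla\Psi|^2+\ln(1+I),\qquad G[\Psi]=\int\Psi\Psi^* .
$$

The latter is conserved because all components solve the same linear equation with a real potential. For a matrix $G\ge0$ put

$$
E(G)=\inf\{H[\Psi]:\ G[\Psi]=G\},
$$

and call a minimizer a *ground state*. By unitary invariance $E$ depends only on the eigenvalues of $G$, and we also write it as a function of that list. Let $\mathcal M(P)$ be the set of ground states with $G=\operatorname{diag}(P_1,\dots,P_N)$.

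**Theorem 1.** *For each $d\ge1$ there is a constant $C_*$ with the following property. Let $N\ge1$ and $P_1\ge\dots\ge P_N>0$, and suppose that for at least one index $m$*

$$
\frac{P_m}{\ln(2+P_m)}\ \ge\ C_*\Big(\frac Nm\Big)^{1+2/d}. \tag{2}
$$

*(a) The set $\mathcal M(P)$ is nonempty, and compact in $H^1$ up to translations.*

*(b) For every $\eta>0$ there is $\eta'>0$ such that any solution of (1) starting within $H^1$ distance $\eta'$ of $\mathcal M(P)$ stays within distance $\eta$ for all $z\in\mathbb R$. This remains true if the perturbation has any number of additional components, with $\mathcal M(P)$ padded by zeros.*

*(c) After a constant unitary mixing of components of equal power, each ground state is a soliton with real profiles and $\psi_1>0$. Its propagation constants $\beta_1<\beta_2\le\dots\le\beta_N$ are the $N$ lowest eigenvalues of $-\Delta+(1+I)^{-1}$. Moreover, $\beta_k<\beta_{k+1}$ whenever $P_k>P_{k+1}$, where $P_{N+1}=0$.*

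With $m=N$, condition (2) says only that each power exceeds a universal threshold. With $m=1$ and $d=2$, it allows $N$ up to a constant times $\sqrt{P_1/\ln P_1}$, with no lower bound on the other powers.

Below, $C$ denotes constants that depend only on $d$.

***Vortex-mode solitons.—*** For a measurable function $0<W\le1$ define

$$
h_W=-\Delta+W,\qquad Q_W[\Psi]=\int|\nabla\Psi|^2+W|\Psi|^2,\qquad U(W)=\int(W-1-\ln W).
$$

We only use $W$ with $U(W)<\infty$. Pointwise minimization in $W$ gives

$$
H[\Psi]\le Q_W[\Psi]+U(W),\qquad\text{with equality iff } W=\frac1{1+I}. \tag{3}
$$

Consider a planar vortex-mode soliton $\Psi=(u(r),v(r)e^{i\ell\vartheta})$ with $\ell\ne0$, and its radial potential $W=1/(1+I)$. Deform it along the vortex-to-multipole path used in [6]:

$$
\Psi_\alpha=\big(u,\ v\,(e^{i\ell\vartheta}\cos\alpha+e^{-i\ell\vartheta}\sin\alpha)\big).
$$

Neither $G$ nor $Q_W$ depends on $\alpha$, but the intensity changes. By (3), $H[\Psi_\alpha]<H[\Psi]$ for $0<\alpha<\pi/2$.

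Thus a vortex-mode soliton is never even a local minimizer at fixed Gram matrix. For $\ell=1$ the path leads to a dipole-shaped field at $\alpha=\pi/4$. This statement concerns energy only. It agrees with the linearly stable window of [6], in which the vortex has a mode of negative energy.

***Stability analysis.—*** We first express $E$ through the spectrum of the waveguide. The essential spectrum of $h_W$ is $[1,\infty)$, and its min–max values satisfy $0<\beta_1(W)\le\beta_2(W)\le\dots\le1$.

Ky Fan's principle states that $\sum_{k\le n}Q_W[\phi_k]\ge\sum_{k\le n}\beta_k(W)$ for orthonormal $\phi_k$. The values $\beta_k(W)$ can be approached simultaneously by orthonormal functions. Summation by parts and (3) therefore give, for a nonincreasing list $p$,

$$
E(p)=\inf_W\Big\{\sum_kp_k\beta_k(W)+U(W)\Big\}. \tag{4}
$$

For a list in any other order, the braces still bound $E(p)$ from above. We need four elementary properties.

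- $E(p)$ is nondecreasing and concave in each entry. By (3), it is an infimum of nondecreasing affine functions of $p$, taken over $W$ and orthonormal frames.
- $E(G+G')\le E(G)+E(G')$, by placing compactly supported trial fields far apart. Also $E(G)\le\operatorname{Tr}G$, by taking $W=1$.
- $E$ is continuous. This follows from the preceding properties and Lidskii's inequality $\sum|p_k-p_k'|\le\|G-G'\|_1$ for the ordered eigenvalues [10]. Here $\|\cdot\|_1$ is the trace norm.
- A single mode of power $q$ has energy

$$
E_1(q)\le Cq\,\omega(q),\qquad \omega(q)=\Big(\frac{\ln(2+q)}q\Big)^{2/(d+2)}. \tag{5}
$$

To obtain (5), use $E_1(q)\le q$ if $\omega\ge1$. Otherwise a bump of radius $R=\omega^{-1/2}$ has energy at most $CqR^{-2}+CR^d\ln(2+q)\le Cq\omega$. The function $\omega$ is decreasing.

**Lemma 1.** *(i) If $W$ attains the infimum in (4) to within $\eta\ge0$ and $p_k>0$, then $\beta_k(W)\le C\omega(p_k)+\eta/p_k$.*

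*(ii) Orthonormal eigenfunctions of $h_W$ satisfy $\sum_{\beta_j\le b}|\phi_j(x)|^2\le Cb^{d/2}$.*

*(iii) For $n\ge m$, $\ \beta_n(W)\le C(n/m)^{2/d}\beta_m(W)$.*

*Proof.* (i) Delete the $k$th entry of $p$, use the same $W$ for the remaining entries, and restore the deleted power as a distant beam. This gives $E(p)\le E(p)+\eta-p_k\beta_k(W)+E_1(p_k)$. Now apply (5).

(ii) Since $W\ge0$, the kernel of $e^{-th_W}$ is at most $(4\pi t)^{-d/2}$. Take $t=1/b$.

(iii) Bounds of this type are known, and we use Kröger's averaging argument [11]. We may assume $\beta_m<1$. The function $g=(\sum_{j\le m}|\phi_j|^2)^{1/2}$ satisfies

$$
\|g\|_2^2=m,\qquad Q_W[g]\le m\beta_m,\qquad g^2\le C\beta_m^{d/2}.
$$

The spectral subspace below $\beta_n$ has an orthonormal basis $\chi_j$ with fewer than $n$ elements. Hence

$$
m(\beta_m+|\xi|^2)\ge Q_W[ge^{i\xi\cdot x}]\ge\beta_n\Big(m-\sum_j|\langle\chi_j,ge^{i\xi\cdot x}\rangle|^2\Big).
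$$

Average over $|\xi|\le\kappa$. By Plancherel's theorem, the average of the sum is at most $Cn\kappa^{-d}\beta_m^{d/2}$. Choose $\kappa$ to make this bound equal to $m/2$. Then $\beta_n\le2(\beta_m+\kappa^2)$, which proves (iii). ∎

From now on $G=\operatorname{diag}P$ satisfies (2). The next lemma says that an error in the Gram matrix, however large, is cheap to repair.

**Lemma 2.** *With $\mu=C\,C_*^{-2/(d+2)}$, every $N\times N$ matrix $G'\ge0$ satisfies*

$$
E(G)\le E(G')+\mu\|G-G'\|_1. \tag{6}
$$

*Proof.* Let $p_k$ be the minimum of $P_k$ and the $k$th largest eigenvalue of $G'$. Then $E(p)\le E(G')$ and $\sum(P_k-p_k)\le\|G-G'\|_1$.

Raising the $k$th entry from $0$ to $P_k$ costs at most $E_1(P_k)$, whatever the other entries are. By concavity, raising it from $p_k$ to $P_k$ costs at most $C\omega(P_k)(P_k-p_k)$. We do this for each $k\le m$, where $\omega(P_k)\le\omega(P_m)$, and reach the nonincreasing list

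$$
q=(P_1,\dots,P_m,p_{m+1},\dots,p_N).
$$

Take a minimizing sequence of potentials $W$ for $q$ in (4). Lemma 1(i) and (iii) give

$$
\beta_N(W)\le C(N/m)^{2/d}\omega(P_m)+o(1).
$$

Using these potentials for the list $P$, we find

$$
E(P)\le E(q)+C(N/m)^{2/d}\omega(P_m)\sum_{k>m}(P_k-p_k).
$$

Finally, (2) is equivalent to $(N/m)^{2/d}\omega(P_m)\le C_*^{-2/(d+2)}$. ∎

Call a nonzero field $\Psi$ a *fragment* if

$$
G[\Psi]\le G,\qquad H[\Psi]+E(G-G[\Psi])=E(G).
$$

Fragments are the pieces into which a minimizing sequence could split. For any field write $V=I/(1+I)$.

**Lemma 3.** *There is a constant $K$, depending only on $d$, such that if $\mu\le1/4$, every fragment satisfies*

$$
\int e^{\pm x_1/2}|\Psi|\ \le\ K\int e^{\pm x_1/2}\,V\ <\ \infty. \tag{7}
$$

*Proof. Step 1: the modes.* By subadditivity, $\Psi$ is a ground state for its own Gram matrix. Apply a unitary transformation to both $\Psi$ and $G$, which leaves (6) intact, so that the nonzero components become $\psi_k=\sqrt{q_k}\,\phi_k$. Here the $\phi_k$ are orthonormal and $q_1\ge\dots\ge q_r>q_{r+1}=0$.

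By (3) and (4), the potential $W=1-V$ is optimal for $q$. Ky Fan's inequality must then be an equality for each $n$ with $q_n>q_{n+1}$. For such $n$, the Euler–Lagrange equation shows that the span of $\phi_1,\dots,\phi_n$ is invariant under $h_W$, with eigenvalues $\beta_1,\dots,\beta_n$. Diagonalizing within each block of equal powers gives

$$
h_W\psi_k=\beta_k\psi_k,\qquad \beta_k=\beta_k(W). \tag{8}
$$

This much holds for any ground state.

By (3), deleting $\psi_k$ lowers $H$ by at least $q_k\beta_k$. So there is a matrix $G'$ with $\|G-G'\|_1=q_k$ and $E(G')\le E(G)-q_k\beta_k$. Inequality (6) yields $\beta_k\le\mu$.

*Step 2: a bound on $\Delta\Psi$.* Lemma 1(i) gives $\beta_k\le C\omega(q_k)$. Since $\ln(2+q)\le Cq^{1/(d+3)}$ for $q\ge1$, and $\beta_k\le1$, it follows that $q_k\le C\beta_k^{-(d+3)/2}$. Group the modes according to $2^{-j-1}<\beta_k\le2^{-j}$ and apply Lemma 1(ii):

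$$
\sum_k\beta_k^2|\psi_k|^2\le C\sum_k\beta_k^{(1-d)/2}|\phi_k|^2\le C\sum_{j\ge0}2^{-j/2}.
$$

Saturation gives $|W\Psi|=\sqrt I/(1+I)\le1/2$. Hence (8) implies

$$
|\Delta\Psi|\le C, \tag{9}
$$

uniformly in the number of modes and in their powers.

*Step 3: the tails.* The field $\Psi$ is bounded, has a bounded Laplacian, and lies in $L^2$. It therefore tends to zero at infinity. Kato's inequality $\Delta|\Psi|\ge\operatorname{Re}(\Psi^*\Delta\Psi)/|\Psi|$, together with $\beta_k\le1/4$, gives

$$
-\Delta|\Psi|+\tfrac34|\Psi|\le V|\Psi|
$$

in the sense of distributions. By the comparison principle, $|\Psi|=O(e^{-0.8|x|})$.

We may thus test the inequality against $w=e^{\pm x_1/2}$, which gives $\frac12\int w|\Psi|\le\int wV|\Psi|$. Let $\Omega=\{|\Psi|>1/2\}$. We have $V\le1/5$ outside $\Omega$ and $V\le1$ inside, so

$$
\int w|\Psi|\le4\int_\Omega w|\Psi|. \tag{10}
$$

*Step 4: the core.* Let $a=(\pm10,0,\dots,0)$, so that $w(x+a)=e^5w(x)$. Write

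$$
\Psi=e^{T\Delta}\Psi-\int_0^Te^{t\Delta}\Delta\Psi\,dt .
$$

The first term tends to zero uniformly as $T\to\infty$. The third difference of the heat kernel with step $a$ has $L^1$ norm at most $C\min(1,t^{-3/2})$, which is integrable in $t$. By (9),

$$
|\Psi(x)-3\Psi(x+a)+3\Psi(x+2a)-\Psi(x+3a)|\le C.
$$

Multiplying by $w$ and integrating over $\Omega$, we obtain

$$
\int_\Omega w|\Psi|\le7e^{-5}\int w|\Psi|+C\int_\Omega w .
$$

Insert this into (10). Since $28e^{-5}<1/2$, the first term can be absorbed. As $V>1/5$ on $\Omega$, (7) follows. ∎

We now fix $C_*$ so large that $\mu\le1/4$ and $2\mu K^2<1$. This choice depends only on $d$.

**Lemma 4 (binding).** *There are no nonzero fields $\Psi_1,\Psi_2$ and matrix $G_3\ge0$ such that*

$$
G=G[\Psi_1]+G[\Psi_2]+G_3,\qquad E(G)=H[\Psi_1]+H[\Psi_2]+E(G_3).
$$

*Proof.* If there were, subadditivity would make both fields fragments. Let a superscript $y$ denote translation by $y$, and form $\Phi_\pm=\Psi_1\pm\Psi_2^y$.

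The interference terms cancel in the mean of the two gradient energies. By concavity, the mean of $\ln(1+|\Phi_\pm|^2)$ is at most

$$
\ln(1+I_1+I_2^y)=\ln(1+I_1)+\ln(1+I_2^y)+\ln(1-V_1V_2^y).
$$

So for one choice of sign,

$$
H[\Phi_\pm]\le H[\Psi_1]+H[\Psi_2]-\int V_1V_2^y .
$$

The matrix $G'=G[\Phi_\pm]+G_3$ differs from $G$ by $\pm(B+B^*)$, where $B=\int\Psi_1(\Psi_2^y)^*$. The integrand has rank at most one, so $\|B\|_1\le\int|\Psi_1||\Psi_2^y|$. Combining $E(G')\le H[\Phi_\pm]+E(G_3)$ with (6), we get

$$
\int V_1(x)V_2(x-y)\,dx\le2\mu\int|\Psi_1(x)|\,|\Psi_2(x-y)|\,dx\qquad\text{for every }y.
$$

Multiply by $e^{y_1/2}$ and integrate over $y$. Both sides factorize, and (7) gives

$$
\int e^{x_1/2}V_1\int e^{-x_1/2}V_2\ \le\ 2\mu K^2\int e^{x_1/2}V_1\int e^{-x_1/2}V_2 .
$$

The integrals are finite and positive, and $2\mu K^2<1$. This is a contradiction. ∎

*Proof of Theorem 1(a) and (b).* We show that any sequence with $G[\Psi_n]\to G$ and $H[\Psi_n]\to E(G)$ has a subsequence that converges in $H^1$ after translations.

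Consider, more generally, a sequence $R_n$ with

$$
G[R_n]\to G',\qquad H[R_n]\to E(G'),\qquad E(G)=E(G')+E(G-G'),
$$

where $0\le G'\le G$ and $G'\ne0$. It is bounded in $H^1$.

Suppose that $\sup_y\int_{|x-y|<1}|R_n|^2\to0$. Lions' lemma [12] then gives $R_n\to0$ in $L^p$ for $p$ slightly above $2$. Since $0\le I-\ln(1+I)\le I^{p/2}$, we get $E(G')\ge\operatorname{Tr}G'$. Then $E(G)\ge E(G-G')+\operatorname{Tr}G'$, contrary to (6).

Hence, along a subsequence and after translations, $R_n$ converges weakly and almost everywhere to some $\Psi\ne0$. Weak convergence gives $G[R_n-\Psi]\to G'-G[\Psi]$, and the Brezis–Lieb lemma [12] gives

$$
H[R_n]=H[\Psi]+H[R_n-\Psi]+o(1).
$$

The lemma applies because $j(X)=\ln(1+|X|^2)$ satisfies $|j(X+Y)-j(X)|\le\epsilon|X|^2+C_\epsilon|Y|^2$ for every $\epsilon>0$. Continuity and subadditivity of $E$ now force

$$
H[\Psi]=E(G[\Psi]),\qquad H[R_n-\Psi]\to E(G'-G[\Psi])=E(G')-H[\Psi].
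$$

Apply this to $\Psi_n$, with $G'=G$, to obtain a limit $\Psi^{(1)}$. If $G[\Psi^{(1)}]\ne G$, a second application to the remainder gives a limit $\Psi^{(2)}\neq0$, and the pair contradicts Lemma 4. So the Gram matrix and the Hamiltonian of the remainder both tend to zero. This is convergence in $H^1$, and it proves (a).

For (b) we follow Cazenave and Lions [13]. Suppose that initial data approach $\mathcal M(P)$, while the solutions at some distances $z_n$ stay away from it. At $z_n$, let $\Psi_n$ be the first $N$ components and $\Xi_n$ any additional ones. The conservation laws give

$$
G[\Psi_n]\to G,\qquad \|\Xi_n\|_2\to0,\qquad H[\Psi_n]+\|\nabla\Xi_n\|_2^2\le E(G)+o(1).
$$

By continuity of $E$, it follows that $H[\Psi_n]\to E(G)$ and $\|\Xi_n\|_{H^1}\to0$. The compactness just proved gives a contradiction. ∎

***Multimode solitons.—*** We next prove part (c). A ground state is itself a fragment, so (8) holds with $\beta_k\le1/4$. The lowest eigenvalue is simple and has a positive eigenfunction. The gap statement is an analogue of the absence of unfilled shells in Hartree–Fock theory [14].

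Suppose that $P_k>P_{k+1}$ but $\beta_k=\beta_{k+1}$. If $k=N$, let $\phi_{N+1}$ be a further normalized eigenfunction orthogonal to the occupied ones. Replace $\phi_k,\phi_{k+1}$ by any orthonormal pair $\phi',\phi''$ in their span. This changes neither $G$ nor $Q_W$. By minimality and the equality case of (3), it cannot change the intensity either.

Thus both $P_k|\phi'|^2+P_{k+1}|\phi''|^2$ and $|\phi'|^2+|\phi''|^2$ are independent of the pair. It follows that all unit vectors $\phi'$ of a two-dimensional space have the same modulus. At any given point one of them vanishes, so all of them vanish everywhere, which is absurd.

Each block of equal powers therefore spans a complete spectral subspace of the real operator $h_W$, and it has a real eigenbasis. This proves (c). ∎

In particular, the transverse power flow $\operatorname{Im}\Psi^*\nabla\Psi$ of a ground state vanishes identically.

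Some condition like (2) is necessary. The Lieb–Thirring inequality [15] gives $\int I^{1+2/d}\le CP_1^{2/d}\int|\nabla\Psi|^2$. For $d\ge2$ we also have $I-\ln(1+I)\le I^{1+2/d}$. If $P_1$ is below a universal constant, then $H[\Psi]>\sum P_k\ge E(P)$ for every admissible field, and no ground state exists for any $N$. The threshold per mode is thus optimal up to a constant factor.

For $d\ge3$ the number of weak beams is also nearly optimal. The Cwikel–Lieb–Rozenblum inequality [15] bounds the number of negative eigenvalues of $-\Delta-2V$ by $C\int V^{d/2}$. By (8), a ground state provides at least $N$ of them, so $N\le C\int V\le CE(P)$. If $P_1\ge1\ge\sum_{k\ge2}P_k$, subadditivity and (5) give

$$
N\le C\Big(\frac{P_1}{\ln(2+P_1)}\Big)^{d/(d+2)}\ln(2+P_1).
$$

This exceeds the number allowed by (2) with $m=1$ by only one logarithmic factor.

***Dipole-mode solitons.—*** We return to the two-component planar problem of [5].

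**Theorem 2.** *Let $N=d=2$. If $P_1$ exceeds a universal constant, Theorem 1 applies for all $0<P_2\le P_1$. In the form given by Theorem 1(c), every ground state consists of a positive beam $u$ and a real beam $v$ with exactly two nodal domains. Its intensity is not rotationally symmetric about any point.*

*Proof.* Condition (2) holds with $m=1$. The nodal count follows from Theorem 1(c) and Courant's theorem.

Suppose that there are ground states with radial intensity and $P=P_1\to\infty$. Since $\beta_1$ and $\beta_2$ are simple, $u$ and $v$ are radial. Put

$$
\tau=P_2/P\in(0,1],\qquad L=\tfrac12\ln P,\qquad b=P^{-1/2}\ln^2P,
$$

and let $A$ be the area of the set $D=\{W<b\}$. All error terms below are uniform in $\tau$.

The Payne–Pólya–Weinberger trial function $x_1u$ [16] and the uncertainty principle give

$$
\beta_2-\beta_1\le\frac{\|u\|_2^2}{\|x_1u\|_2^2}\le\frac{2\|\nabla u\|_2^2}{\|u\|_2^2}\le2\beta_1. \tag{11}
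$$

Lemma 1(i) gives $\beta_1\le C\omega(P)$. Hence $\sigma=\beta_2/b\to0$.

Let $j_0\approx2.405$ and $j_1\approx3.832$ be the first positive zeros of $J_0$ and $J_1$, and set $\Lambda=\pi(j_0^2+\tau j_1^2)$. As a trial field, take the two lowest Dirichlet modes of a disk of area $(P\Lambda/L)^{1/2}$. The logarithm of its peak intensity is $L(1+o(1))$, so

$$
E\le2(P\Lambda L)^{1/2}(1+o(1)).
$$

On the other hand,

$$
E=P(\beta_1+\tau\beta_2)+U(W)\ge P(\beta_1+\tau\beta_2)+AL(1-o(1)).
$$

The arithmetic–geometric mean inequality yields

$$
A(\beta_1+\tau\beta_2)\le\pi(5.79+14.69\,\tau)+o(1). \tag{12}
$$

We now show that a radial $v$ needs more area than (12) allows. Let $v$ change sign at $r=r_0$. Let $f$ be the $L^2$-normalized restriction of $|v|$ to either $r<r_0$ or $r>r_0$. Then $Q_W[f]=\beta_2$, so $\int_{D^c}f^2\le\sigma$.

Put $t=\sigma^{1/4}A^{-1/2}$ and $\tilde f=(f-t)_+$. Then

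$$
|\{f>t\}\setminus D|\le\sigma^{1/2}A,\qquad \|\tilde f\|_2\ge\sqrt{1-\sigma}-\sigma^{1/4},\qquad \|\nabla\tilde f\|_2^2\le\beta_2 .
$$

The areas of the sets where the inner and outer truncations are positive therefore satisfy $A_{\rm in}+A_{\rm out}\le A(1+o(1))$.

For the inner function, the Faber–Krahn inequality gives $\beta_2A_{\rm in}\ge\pi j_0^2-o(1)$. For the outer one, use the variable $\rho=\pi r^2\ge\pi r_0^2\ge A_{\rm in}$. The one-dimensional Poincaré inequality, on intervals of total length $A_{\rm out}$, gives

$$
\beta_2\ge\int4\pi\rho\,(\partial_\rho\tilde f)^2\,d\rho\ge4\pi A_{\rm in}\frac{\pi^2}{A_{\rm out}^2}(1-o(1)).
$$

Hence $\beta_2A_{\rm out}\ge2\pi^2j_0-o(1)$. For large $P$ we conclude that

$$
A\beta_2\ge\pi(j_0^2+2\pi j_0)-o(1)>20\pi .
$$

By (11), also $A\beta_1>6.6\pi$. These two bounds contradict (12). ∎

These results have limits. We do not prove that ground states are unique up to symmetries, so stability refers to the set $\mathcal M(P)$. Nor do we prove that the dipoles of Theorem 2 have the mirror symmetries of the computed ones. We have not evaluated $C_*$. Our argument requires strong saturation, and it covers neither the value $s=0.5$ used in [5] nor dipoles that carry more power than their nodeless partner.

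Related results are known for other models. The closest is that of Gontier, Lewin and Nazar [3], whose orthogonality constraint and use of binding inequalities we have adopted. For equal powers and a nonlinearity $I^{p-1}$, they obtain ground states for all $N$ when $p$ is below a dimension-dependent bound, and for infinitely many $N$ when $1<p<\min(2,1+2/d)$. The one-dimensional problem near $p=2$ is studied in [17]. Conserved occupation numbers were used to prove stability for the Schrödinger–Poisson system in [4]. Explicit multimode solitons exist in logarithmic media [18], and nonlinear stability of multi-hump solitons has been proved for the integrable one-dimensional coupled equations [19]. The binding argument given here needs neither equal powers nor integrability, and it does not use the precise decay rates of the modes.

In conclusion, a homogeneous saturable medium supports nonlinearly stable sets of solitons with any number of modes, above a threshold power per mode that does not grow with that number. The strongest beam occupies the lowest mode, the next strongest occupies the second, and so on, with no vortices. The two-component ground states are of dipole type and form the first multimode member of this hierarchy.
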